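\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\desc}{desc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
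\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Forming Probably Stable Communities with Optimally Few Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $n$ players, linked by an acyclic social network, is to be split into groups, and we only know how they rate some randomly sampled groups. Igarashi, Sliwinski and Zick showed that $O(\frac n\eps\log\frac n\delta)$ samples suffice to find, with confidence $1-\delta$, a partition that a fresh group blocks with probability below $\eps$. We determine the optimal number of samples for every forest, up to universal constants. If the forest is known, it is $\Theta((\nu+\log\frac1\delta)/\eps)$, where $\nu$ is the matching number. If the forest is unknown, the numerator grows by $\sum_i\log\min\{\deg(i),1/\eps\}$, summed over the non-isolated players. A single polynomial-time algorithm attains the second bound on all forests with no information about the network, and no algorithm does better even if it knows the network up to isomorphism. In particular, the worst case over all forests is $\Theta((n+\log\frac1\delta)/\eps)$. Finally, we disprove the conjecture that forests remain stabilizable against weakly blocking coalitions.
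\end{abstract}

\section{Introduction}\label{sec:intro}
The organizer of a hiking club has to divide its members into parties. People only join a party that is held together by acquaintance, and everyone has opinions about who makes good company. The organizer cannot ask about every conceivable party, but she has the members' ratings of those that went out in the past. She would like a division from which the next party that someone proposes is unlikely to break away. How long a record does she need? Does she need a longer one if she does not know who is acquainted with whom?

Such situations are modeled by \emph{hedonic games}, in which each player ranks the coalitions she may belong to. A coalition \emph{blocks} a partition if all of its members prefer it to their assigned groups, and an \emph{interaction network} restricts attention to connected coalitions. Following \citet{SZ}, a partition is \emph{$\eps$-PAC stable} if a coalition drawn from the distribution that produced the data blocks it with probability less than $\eps$.

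The main theorem of \citet{ISZ} states that if the network is a forest on $n$ players, then such a partition can be computed efficiently, with confidence $1-\delta$, from $\lceil\frac n\eps\ln\frac n\delta\rceil$ samples. They handle an unknown forest by first learning an approximation of it, which gives a bound of the same order. The general theory of \citet{JZ} yields the alternative bound $O((n\log\frac1\eps+\log\frac1\delta)/\eps)$. To our knowledge, these are the best bounds in the literature. Neither depends on the shape of the forest, and neither tells us whether knowing the forest helps.

\medskip\noindent{\bf Our contribution}
We find the sample complexity of both problems on every forest $G$. Let $\nu(G)$ be the size of a maximum matching of $G$, and let
\[
\Lambda_\eps(G)=\sum_{i:\ \deg(i)\ge2}\ln\min\{\deg(i),1/\eps\}.
\]

\begin{theorem}\label{thm:main}
Let $G$ be a forest with at least one edge, $0<\eps\le\frac1{16}$ and $0<\delta\le\frac18$. The number of samples that is necessary and sufficient to find an $\eps$-PAC stable partition with confidence $1-\delta$ is
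\begin{align*}
&\Theta\Big(\frac{\nu(G)+\ln(1/\delta)}{\eps}\Big)&&\text{if $G$ is known,}\\
&\Theta\Big(\frac{\nu(G)+\Lambda_\eps(G)+\ln(1/\delta)}{\eps}\Big)&&\text{if $G$ is known only up to isomorphism.}
\end{align*}
The implied constants are universal. Both bounds are attained by deterministic polynomial-time algorithms that use only ordinal preferences, and the second algorithm uses no information about $G$.
\end{theorem}

The worst case over all forests is therefore $\Theta((n+\ln\frac1\delta)/\eps)$, whether or not the forest is known, which removes the logarithmic factor from both earlier bounds. This special case also has a short direct proof (Remark~\ref{rem:occam}). Most of our work goes into individual forests, where the answer can be far smaller and knowledge of the network does matter. For example, at constant confidence a star needs $\Theta(1/\eps)$ samples if its center is known, and $\Theta(\frac1\eps\ln\min\{n,\frac1\eps\})$ samples if it is not.

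\citet{ISZ} also conjectured that their theorem extends to \emph{weakly} blocking coalitions. We show that this fails even under the promise that some partition has no weakly blocking coalition at all. With that promise, the extension holds exactly for the forests whose components have at most three players (Theorem~\ref{thm:weak}).

\medskip\noindent{\bf Related work}
Learning stable outcomes from samples was proposed by \citet{BPZ} for games with transferable utility and by \citet{SZ} for hedonic games; \citet{FFKV} treat further classes of hedonic games and give a necessary condition for stabilizability. \citet{Demange} proves that games on trees have stable outcomes, and \citet{IE} study the complexity of finding them. Our algorithms, like that of \citet{ISZ}, are built on Demange's two-pass procedure. A partition that no sampled coalition blocks can also be found without knowing the forest, either by first fitting a tree to the sample \citep{CDS} or by computing a kernel in a chordal graph \citep{PIM}. Our task is to choose such a partition so that it generalizes at the optimal rate.

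Our analysis combines sample compression \citep{LW} with its stable variant, which \citet{BHMZ} showed to save a logarithmic factor; we do this by random subsampling in the style of \citet{CS}. We use clique trees of chordal graphs \citep{BP}, together with a counting idea that appears in the work of \citet{WBL} on Markov equivalence classes. The lower bound for known forests follows the pattern of \citet{EHKV}. The one for unknown forests uses a coupon collector argument, as do the lower bounds for proper learning of \citet{DS} and \citet{BHMZ}. All proofs below are self-contained.

\section{Preliminaries}\label{sec:prelim}
Let $N=[n]=\{1,\dots,n\}$ be the set of players. A \emph{coalition} is a nonempty subset of $N$. In a \emph{hedonic game}, player $i$ has a utility $v_i(S)\in\mathbb R$ for each coalition $S\ni i$. Given a partition $\pi$ of $N$, we write $\pi(i)$ for the part containing $i$. A coalition $S$ \emph{(strongly) blocks} $\pi$ if $v_i(S)>v_i(\pi(i))$ for all $i\in S$.

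\subsection{Interaction Networks}
We use the model of \citet{ISZ}. For a forest $G$ on $N$, the class $\calH_G$ consists of the games in which $v_i(\{i\})=0$ for every $i$, and $v_i(S)<0$ whenever $S\ni i$ is disconnected in $G$. Let $\calH_{[G]}$ be the union of $\calH_{G'}$ over all forests $G'$ on $N$ isomorphic to $G$, and let $\calH^*$ be the union over all forests on $N$. We abbreviate $\nu=\nu(G)$ and $\Lambda=\Lambda_\eps(G)$, and always assume $\eps,\delta\in(0,1)$.

A coalition $S$ is \emph{viable} if $v_i(S)>0$ for all $i\in S$. A viable coalition is connected and has at least two members. We say that $S$ \emph{beats} $B$ if $S\cap B\neq\emptyset$ and $v_i(S)>v_i(B)$ for all $i\in S\cap B$. For a family $\calA$ of coalitions, let
\[
\calE(\calA)=\{\,S \mid S\text{ is viable and beats every member of $\calA$ that it meets}\,\}.
\]
If $\pi$ consists of viable coalitions and singletons and $\calA\subseteq\pi$, then every coalition that blocks $\pi$ lies in $\calE(\calA)$.

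Our two parameters enter the upper bounds through the following facts.

\begin{lemma}\label{lem:forest}
Let $G$ be a forest.
\begin{enumerate}
\item[(a)] However the components of $G$ are rooted, at most $2\nu$ players have a child.
\item[(b)] If $P_1,\dots,P_k$ are disjoint connected coalitions, then $\prod_j\min\{|P_j|,1/\eps\}\le2^ke^{\Lambda}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Pair each such player with one of her children. The pairs whose parent has even depth form a matching, and so do the remaining pairs.

(b) Let $P$ be connected with $|P|\ge2$, and let $\deg_P$ denote degrees in the tree induced by $P$. Then
\[
|P|=2+\sum_{i\in P}(\deg_P(i)-1)\le2\prod_{i\in P}\deg_P(i)\le 2\prod_{i\in P:\ \deg(i)\ge2}\deg(i).
\]
The last bound also holds if $|P|=1$. Now use $\min\{ab,M\}\le\min\{a,M\}\min\{b,M\}$, valid for $a,b,M\ge1$, and multiply over the sets $P_j$.
\end{proof}

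\subsection{PAC Stabilizability and Sample Complexity}
An algorithm receives coalitions $S_1,\dots,S_m$ drawn independently from an unknown distribution $\calD$, together with the utilities $(v_i(S_t))_{i\in S_t}$. It outputs a partition $\pi$, whose error is
\[
\err(\pi)=\Pr_{S\sim\calD}[S\text{ blocks }\pi].
\]
The \emph{sample complexity} $m(\calH,\eps,\delta)$ is the least $m$ for which some algorithm achieves $\err(\pi)<\eps$ with probability at least $1-\delta$, for every game in $\calH$ and every $\calD$. Thus Theorem~\ref{thm:main} describes $m(\calH_G,\eps,\delta)$ and $m(\calH_{[G]},\eps,\delta)$. Our algorithms output only connected parts. Our lower bounds allow arbitrary partitions, randomization and unlimited computation.

\section{Stabilizing a Sample}\label{sec:sweep}
Our algorithms depend only on the set $\calS$ of distinct viable coalitions in the sample and on their utilities. In this section we give a procedure that stabilizes $\calS$, show that its output survives the deletion of certain coalitions, and turn this property into an error bound.

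\subsection{A Two-Pass Procedure}
The procedure runs on a tree that need not be the true network.

\begin{definition}\label{def:frame}
A \emph{frame} for a family $\calS$ of viable coalitions consists of disjoint nonempty sets of players, called \emph{hubs}, a rooted tree $T$ whose nodes are the hubs, and a \emph{leader} $\ell(W)\in W$ for some of the hubs $W$. The \emph{trace} $\bar S$ of a coalition $S$ is the set of hubs contained in $S$. We require that
\begin{enumerate}
\item[(F1)] the trace of every $S\in\calS$ is nonempty and connected in $T$;
\item[(F2)] if two members of $\calS$ intersect, then so do their traces.
\end{enumerate}
\end{definition}

A frame for $\calS$ is also a frame for each subfamily of $\calS$. We write $\calS_W=\{S\in\calS\mid W\subseteq S\}$. For $S\in\calS$, let $\tp(S)$ be the hub of $\bar S$ closest to the root. All other hubs of $\bar S$ are its descendants.

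Informally, Algorithm~\ref{alg:sweep} works as follows. Going up the tree, each hub $W$ looks at the coalitions with top $W$ that no lower hub has rejected. It proposes one of them, $B_W$, and rejects a family $\calX_W$. Going down the tree, proposals are accepted greedily. A hub with a leader follows Demange's rule: the leader picks her favorite and rejects whatever she does not strictly prefer to it. A hub without a leader uses a different rule, which refers only to the relation ``beats''. We will use this rule where the choice of a leader could reveal too much about the sample. Below, ``first'' refers to the lexicographic order on coalitions.

\begin{algorithm}[ht]
\caption{Stabilizing a family of viable coalitions}\label{alg:sweep}
\begin{algorithmic}[1]
\Statex \textbf{Input:} a family $\calS$ of viable coalitions and a frame for it
\For{each hub $W$, children before parents}
\State $\calI_W\gets\{S\in\calS\mid \tp(S)=W\text{ and }S\notin\calX_Z\text{ for all }Z\in\bar S\setminus\{W\}\}$
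\If{$\calI_W=\emptyset$}
\State $\calX_W\gets\emptyset$, and $B_W$ is undefined
\ElsIf{$W$ has a leader $\ell$}
\State $B_W\gets$ the first maximizer of $v_\ell$ in $\calI_W$
\State $\calX_W\gets\{S\in\calS_W\mid v_\ell(S)\le v_\ell(B_W)\}$
\Else
\State $\calX_W\gets\calI_W$
\While{a member of $\calX_W$ beats some $S\in\calS_W\setminus\calX_W$}
\State add $S$ to $\calX_W$
\EndWhile
\State $B_W\gets$ the first member of $\calX_W$ that no member of $\calX_W$ beats
\EndIf
\EndFor
\For{each hub $W$, parents before children}
\State select $B_W$ if it is defined and no coalition selected so far contains $W$
\EndFor
\State \Return the selected coalitions, together with a singleton for each remaining player
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sweep}
Algorithm~\ref{alg:sweep} returns a partition $\pi$ with the following properties.
\begin{enumerate}
\item[(a)] If $\calI_W\ne\emptyset$, then $W$ is contained in a selected coalition $\pi(W)$, and no member of $\calX_W$ beats $\pi(W)$.
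\item[(b)] No member of $\calS$ blocks $\pi$.
\item[(c)] For fixed $\calS$, hubs and leaders, $\pi$ depends on $T$ only through the map $S\mapsto\tp(S)$ on $\calS$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\calI_W\neq\emptyset$. If $W$ has no leader, then $B_W$ exists, because a favorite of any $w\in W$ in $\calX_W$ is unbeaten there. It belongs to $\calI_W$, because each coalition added in the while loop is beaten. Under either rule, therefore, $B_W\in\calI_W\subseteq\calX_W$ and
\begin{equation}\label{eq:reject}
\text{no member of $\calX_W$ beats $B_W$ or a member of $\calS_W\setminus\calX_W$.}
\end{equation}

Suppose that two selected coalitions $B_W$ and $B_Z$ with $W\neq Z$ intersect. By (F2), their traces share a hub $Y$. Both $W$ and $Z$ lie on the path from the root to $Y$, say with $Z$ above $W$. By (F1) we get $W\subseteq B_Z$, so $B_W$ would not have been selected. Hence $\pi$ is a partition.

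(a) Either $B_W$ is selected, or $W$ is contained in a selected $B_Z$ with $Z\ne W$. In the second case $B_Z\in\calI_Z$, so $B_Z\in\calS_W\setminus\calX_W$. In both cases \eqref{eq:reject} applies.

(b) Every $S\in\calS$ lies in some $\calX_W$: if no hub of $\bar S\setminus\{\tp(S)\}$ rejects it, then $S\in\calI_{\tp(S)}\subseteq\calX_{\tp(S)}$. By (a), $S$ meets $\pi(W)$ without beating it, so it does not block $\pi$.

(c) Consider two trees with the same map $\tp$. The definition of $\calI_W$ refers only to this map and to families $\calX_Z$ for hubs $Z$ that are proper descendants of $W$ in both trees. By induction up the first tree, the two runs compute the same $\calI_W$, $\calX_W$ and $B_W$. In either run, $B_W$ is selected if and only if it is defined and no $B_Z\supseteq W$ with $Z\ne W$ is selected. Every such $Z$ is a proper ancestor of $W$ in both trees, so induction down the first tree finishes the proof.
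\end{proof}

Given a run of Algorithm~\ref{alg:sweep}, let $\calB$ be the family of all proposals $B_W$. Let $\calA\subseteq\calB$ be the family of selected coalitions that contain a leaderless hub.

\begin{lemma}\label{lem:delete}
If $\calB\cup(\calS\setminus\calE(\calA))\subseteq\calS'\subseteq\calS$, then Algorithm~\ref{alg:sweep}, run on $\calS'$ with the same frame, returns the same partition.
\end{lemma}
\begin{proof}
Use primes for the run on $\calS'$. We show by induction up the tree that $\calX'_W=\calX_W\cap\calS'$ and that $W$ makes the same proposal in both runs, or none in either. The induction hypothesis gives $\calI'_W=\calI_W\cap\calS'$. If $\calI_W$ is empty, there is nothing to prove. Otherwise, if $W$ has a leader, then $B_W\in\calI'_W$ is still her first favorite, and the claim follows.

Suppose finally that $\calI_W\ne\emptyset$ and $W$ has no leader. Then $\pi(W)\in\calA$. By Lemma~\ref{lem:sweep}(a), each member of $\calX_W$ meets $\pi(W)$ without beating it. Thus $\calX_W\subseteq\calS\setminus\calE(\calA)\subseteq\calS'$. Consequently $\calI'_W=\calI_W$, the while loop adds the same coalitions, and $B'_W=B_W$.

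The second pass depends only on the proposals, so the outputs agree.
\end{proof}

\subsection{From the Sample to the Distribution}
The next lemma charges differently for the two families in Lemma~\ref{lem:delete}. A coalition that merely has to be kept costs $O(1/\eps)$ samples. Only the members of $\calA$ will cost an additional logarithmic factor. The lemma also allows the output to be recovered only up to a list of candidates.

\begin{lemma}\label{lem:gen}
Fix a game in $\calH^*$. Suppose that every family $\calS$ of viable coalitions is assigned a partition $\pi_\calS$ and a list $\calL(\calS)$ of at most $L$ partitions, and that the following hold for every $\calS$.
\begin{enumerate}
\item[(i)] The partition $\pi_\calS$ consists of singletons and members of $\calS$, and no member of $\calS$ blocks it.
\item[(ii)] There are $\calA\subseteq\calC\subseteq\calS$ with $\calA\subseteq\pi_\calS$, $|\calA|\le h$ and $|\calC|\le d$, such that $\pi_\calS\in\calL(\calS')$ whenever $\calC\cup(\calS\setminus\calE(\calA))\subseteq\calS'\subseteq\calS$.
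\end{enumerate}
If $\calS$ is the family of viable coalitions among $m$ independent samples from $\calD$, then
\[
\Pr[\err(\pi_\calS)\ge\eps]\le 2^dL\,e^{-\eps m/2}\sum_{a=0}^h\binom ma.
\]
\end{lemma}
\begin{proof}
Fix index sets $A\subseteq J\subseteq[m]$, and define
\[
\calE=\calE(\{S_t\mid t\in A\}),\qquad U=\{t\in[m]\setminus J\mid S_t\in\calE\},\qquad \calS'=\{S_t\mid t\notin U,\ S_t\text{ viable}\}.
\]
Let $F(A,J)$ be the event that some $\pi\in\calL(\calS')$ has error at least $\eps$, is blocked only by members of $\calE$, and is blocked by no $S_t$ with $t\in U$. We claim that
\begin{equation}\label{eq:F}
\Pr[F(A,J)]\le L(1-\eps)^{m-|J|}.
\end{equation}
Condition on $(S_t)_{t\in J}$. This fixes $\calE$ and $q=\calD(\calE)$. If $q<\eps$, the event is impossible. Otherwise condition further on $U$ and on $(S_t)_{t\notin U}$. The list is now fixed, and the samples indexed by $U$ are independent draws from $\calD$ conditioned on $\calE$. Hence the event has probability at most $L(1-\eps/q)^{|U|}$. Since $|U|$ is binomial with parameters $m-|J|$ and $q$, averaging gives \eqref{eq:F}.

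Now choose $J\subseteq[m]$ uniformly at random, independently of the sample. Let $A\subseteq C$ be the indices of the first occurrences of the members of $\calA\subseteq\calC$ from (ii). For every sample, $C\subseteq J$ has probability at least $2^{-d}$. If $C\subseteq J$ and $\err(\pi_\calS)\ge\eps$, then $F(A,J)$ occurs. Indeed, $\pi_\calS\in\calL(\calS')$ by (ii). By (i) and $\calA\subseteq\pi_\calS$, every coalition that blocks $\pi_\calS$ lies in $\calE(\calA)$, and none of these was sampled. A union bound over $A$ therefore yields
\[
2^{-d}\Pr[\err(\pi_\calS)\ge\eps]\le L\cdot\E_J\big[(1-\eps)^{m-|J|}\big]\sum_{a=0}^h\binom ma=L\Big(1-\frac\eps2\Big)^m\sum_{a=0}^h\binom ma.\qedhere
\]
\end{proof}

\section{PAC Stabilizing a Known Forest}\label{sec:known}
We begin with the first half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:known}
For every forest $G$, a polynomial-time algorithm that is given $G$ and $m\ge\frac2\eps(\nu\ln4+\ln\frac1\delta)$ samples from a game in $\calH_G$ achieves $\err(\pi)<\eps$ with probability at least $1-\delta$.
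\end{theorem}
\begin{proof}
If $G$ has no edges, nothing blocks the partition into singletons. Otherwise root its components. For each player $i$ who has a child, make $\{i\}$ a hub with leader $i$. Let $T$ consist of the edges of $G$ between these players, with the roots of the nontrivial components attached to one of them. A viable coalition that contains a childless player also contains her parent, and removing the childless players leaves it connected. This gives (F1) and (F2) for every family of viable coalitions.

Let $\pi_\calS$ be the output of Algorithm~\ref{alg:sweep} with this fixed frame. Here $\calA=\emptyset$, and $|\calB|\le2\nu$ by Lemma~\ref{lem:forest}(a). By Lemmas~\ref{lem:sweep} and~\ref{lem:delete}, we may apply Lemma~\ref{lem:gen} with $\calL(\calS)=\{\pi_\calS\}$, $\calC=\calB$, $d=2\nu$ and $h=0$. The failure probability is at most $4^\nu e^{-\eps m/2}\le\delta$.
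\end{proof}

Next we show that this bound is tight. Here and in Section~\ref{sec:lower} we use the following observation. Suppose that $p_1,\dots,p_s\ge0$ sum to $8\eps$, and that each of the events $F_1,\dots,F_s$ has probability at least $\frac14$. Then $Y=\sum_jp_j\mathbf 1[F_j]$ satisfies $2\eps\le\E Y\le\eps+7\eps\Pr[Y\ge\eps]$, so
\begin{equation}\label{eq:avg}
\Pr[Y\ge\eps]\ge\tfrac17.
\end{equation}

\begin{theorem}\label{thm:knownlower}
If $G$ is a forest with an edge, $\eps\le\frac1{16}$ and $\delta\le\frac18$, then
\[
m(\calH_G,\eps,\delta)\ge\max\Big\{\frac{\nu}{16\eps},\ \frac{\ln(1/\delta)}{3\eps}\Big\}.
\]
\end{theorem}
\begin{proof}
Take disjoint edges $e_j=\{a_j,b_j\}$ for $j\in[s]$, and independent uniform signs $\sigma_j\in\{-1,1\}$. Both members of $e_j$ value it at $\sigma_j$. All other non-singleton coalitions are worth $-1$ to their members. For some $p\le\frac1{2s}$, let $\calD$ put mass $p$ on each $e_j$ and on each $\{a_j\}$, and all remaining mass on $\{a_1\}$.

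If $\sigma_j=1$ and $e_j\notin\pi$, then $e_j$ blocks $\pi$. If $\sigma_j=-1$ and $e_j\in\pi$, then $\{a_j\}$ blocks $\pi$. Let $F_j$ be the event that one of these two cases occurs, so that $\err(\pi)\ge p\sum_j\mathbf 1[F_j]$. Given that $e_j$ is not sampled, the output is independent of $\sigma_j$. Hence $\Pr[F_j]\ge\frac12(1-p)^m$.

First take $s=\nu$ and $p=8\eps/\nu$. If $m\le\nu/(16\eps)$, then $(1-p)^m\ge1-pm\ge\frac12$. By \eqref{eq:avg}, the algorithm fails on some game with probability at least $\frac17>\delta$. Next take $s=1$ and $p=\eps$. Success requires $\delta\ge\frac12(1-\eps)^m\ge\frac12e^{-2\eps m}$, so $m\ge\frac1{2\eps}\ln\frac1{2\delta}\ge\frac1{3\eps}\ln\frac1\delta$.
\end{proof}

\section{PAC Stabilizing an Unknown Forest}\label{sec:unknown}
We now withhold the forest from the algorithm. It builds a frame from the same sample that it then stabilizes, so we must control how much the frame can overfit. Throughout the upper bound, $G$ is the true forest and appears only in the analysis.

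\subsection{Inferring a Frame from Data}
Let $\calS$ be a nonempty family of viable coalitions, and write $\calS_i=\{S\in\calS\mid i\in S\}$. For each inclusion-maximal family among $\calS_1,\dots,\calS_n$, the set $W$ of all players $i$ for whom $\calS_i$ equals that family is called a \emph{natural hub} of $\calS$. Thus $\calS_W=\calS_i$ for $i\in W$. The \emph{territory} $P(W)$ consists of the players $i$ with $\calS_i\neq\emptyset$ for whom $W$ is the only natural hub satisfying $\calS_i\subseteq\calS_W$. Territories are pairwise disjoint, and $W\subseteq P(W)$.

\begin{lemma}\label{lem:hubs}
Let $\calS$ be a nonempty family of viable coalitions of a game in $\calH_G$.
\begin{enumerate}
\item[(a)] There are at most $2\nu$ natural hubs.
\item[(b)] Every territory is connected in $G$. Consequently, $\prod_W\min\{|P(W)|,1/\eps\}\le4^\nu e^\Lambda$.
\item[(c)] Give each pair $\{W,Z\}$ of natural hubs the weight $|\calS_W\cap\calS_Z|$. The natural hubs, with any maximum-weight spanning tree on them, satisfy (F1) and (F2).
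\end{enumerate}
\end{lemma}
\begin{proof}
(a) Root the components of $G$. If $i\in W$ is childless, every coalition in $\calS_i$ contains her parent, who then lies in $W$ by maximality. So each natural hub contains a player with a child, and Lemma~\ref{lem:forest}(a) applies.

(b) Let $i\in P(W)$ and $w\in W$. Every coalition in the nonempty family $\calS_i$ contains $w$, and hence the whole path from $i$ to $w$ in $G$. A player $y$ on this path thus has $\calS_i\subseteq\calS_y$. At least one natural hub $Z$ satisfies $\calS_y\subseteq\calS_Z$, and any such $Z$ equals $W$ because $i\in P(W)$. So $y\in P(W)$. The inequality follows from (a) and Lemma~\ref{lem:forest}(b).

(c) This is the standard clique tree construction \citep[see][]{BP}. Each $\calS_i$ is contained in some $\calS_W$, so traces are nonempty and (F2) holds.

We next show that some tree makes all traces connected. Extend $G$ to a tree on $N$, and fix a representative of each natural hub. Remove the other players one at a time, keeping the remaining part of every $S\in\calS$ connected, as follows. To remove $x$, take a representative $w$ with $\calS_x\subseteq\calS_w$, and contract $x$ into her neighbor $y$ on the current path to $w$. A coalition that contains $x$ contains $w$, hence $y$, and so it stays connected. The other coalitions lose no edges. At the end we have the desired tree on the representatives.

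Finally, the weight of a spanning tree is the sum, over $S\in\calS$, of the number of its edges inside $\bar S$. This is at most $\sum_S(|\bar S|-1)$, with equality exactly when all traces are connected.
\end{proof}

\begin{algorithm}[ht]
\caption{Finding a PAC stable partition without knowing the forest}\label{alg:unknown}
\begin{algorithmic}[1]
\Statex \textbf{Input:} the samples and the parameter $\eps$
\State let $\calS$ be the family of viable sampled coalitions; if it is empty, return the partition into singletons
\State compute the natural hubs of $\calS$ and their territories
\State compute a tree $T$ as in Lemma~\ref{lem:hubs}(c) and root it, making all choices by any fixed rule
\State give each hub $W$ with $|P(W)|\le1/\eps$ the leader $\min W$, and leave the other hubs leaderless
\State \Return the output of Algorithm~\ref{alg:sweep} on $\calS$ with this frame
\end{algorithmic}
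\end{algorithm}

Algorithm~\ref{alg:unknown} runs in time polynomial in $n$ and $m$. Our main result is that it adapts to the true forest.

\begin{theorem}\label{thm:unknown}
For every forest $G$, every game in $\calH_G$ and every distribution $\calD$, Algorithm~\ref{alg:unknown} achieves $\err(\pi)<\eps$ with probability at least $1-\delta$, provided that
\[
m\ge\frac4\eps\Big(14\,\nu(G)+2\Lambda_\eps(G)+\ln\frac1\delta\Big).
\]
\end{theorem}

\subsection{Analysis of the Algorithm}
There are $k^{k-1}$ rooted trees on $k$ hubs, which is too many for our union bound. By Lemma~\ref{lem:sweep}(c), however, only the map $\tp$ matters, and there are far fewer such maps. The key step below is that only linearly many sets $Q_x$ can occur. This is essentially the bound on the number of subproblems in the Clique-Picking algorithm of \citet{WBL}.

\begin{lemma}\label{lem:count}
Let $\calF$ be a family of nonempty subsets of a $k$-element set $V$. As $T$ ranges over the rooted trees on $V$ in which all members of $\calF$ are connected, at most $4^{k-1}$ different maps $\tp:\calF\to V$ occur.
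\end{lemma}
\begin{proof}
Fix one such tree $T_0$, and let $T$ be any such tree. Write $\desc(x)$ for the set of descendants of $x$ in $T$, including $x$. If $x$ is the root of $T$, put $Q_x=V$. Otherwise, let $Q_x$ be the component of $x$ in the hypergraph on $V$ with edges $\{F\in\calF\mid F\subseteq\desc(x)\}$. In both cases $x\in Q_x\subseteq\desc(x)$.

We first show that the unlabeled collection $\{Q_x\mid x\in V\}$ determines $\tp$. If $y\in Q_x$, then $\desc(y)\subseteq\desc(x)$, and so $Q_y\subseteq Q_x$. Hence $Q_y$ is the smallest member of the collection that contains $y$. Moreover, $\tp(F)$ is the unique $x\in F$ with $F\subseteq Q_x$.

Now let $x$ have parent $p$ in $T$. The set $Q_x$ is connected in $T_0$ and does not contain $p$. Let $(a,b)$, with $a\notin Q_x$ and $b\in Q_x$, be the edge by which the path in $T_0$ from $p$ enters $Q_x$. Suppose that $F\in\calF$ meets $Q_x$ but is not contained in it. Then $F\not\subseteq\desc(x)$, so connectivity in $T$ gives $p\in F$, and connectivity in $T_0$ gives $a,b\in F$. On the other hand, no subset of $Q_x$ contains $a$. It follows that $Q_x$ is the component of $b$ in the hypergraph with edges $\{F\in\calF\mid\{a,b\}\not\subseteq F\}$.

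Thus every $Q_x$ other than $V$ belongs to a fixed collection of at most $2(k-1)$ sets, one for each directed edge of $T_0$. This collection has at most $4^{k-1}$ subcollections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
We apply Lemma~\ref{lem:gen}, with $\pi_\calS$ the output of Algorithm~\ref{alg:unknown}. Condition (i) follows from Lemma~\ref{lem:sweep}(b). Put $\calL(\emptyset)=\{\pi_\emptyset\}$, so that (ii) is trivial for $\calS=\emptyset$. From now on $\calS$ is nonempty and has $k\le2\nu$ natural hubs.

\smallskip\noindent\emph{The list.}
Consider all frames for $\calS$ whose hubs are the natural hubs of $\calS$, and in which only hubs of size at most $1/\eps$ may have a leader. Let $\calL(\calS)$ be the set of outputs of Algorithm~\ref{alg:sweep} on $\calS$ with these frames. For a hub $W$, there are at most $2\min\{|W|,1/\eps\}$ ways to choose a leader or none. By Lemmas~\ref{lem:sweep}(c), \ref{lem:count} and~\ref{lem:hubs}(b), and since $W\subseteq P(W)$,
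\[
|\calL(\calS)|\le4^{k-1}\cdot2^k\cdot4^\nu e^\Lambda\le 2^{8\nu}e^\Lambda=:L.
\]

\noindent\emph{The coalitions to keep.}
Let $T$, $\calA$ and $\calB$ come from the run of Algorithm~\ref{alg:unknown} on $\calS$. For each ordered pair $(W,Z)$ of hubs adjacent in $T$, choose a \emph{witness} in $\calS_W\setminus\calS_Z$; one exists by maximality. Let $\calC$ consist of $\calB$ and the witnesses. Then $|\calC|\le k+2(k-1)\le6\nu=:d$.

Let $g\le2\nu$ be the number of leaderless hubs, so that $|\calA|\le g$. Their territories have more than $1/\eps$ players each, so Lemma~\ref{lem:hubs}(b) gives $\eps^{-g}\le4^\nu e^\Lambda$. Hence $|\calA|\le h$, where $h$ is the largest integer with
\[
(4/\eps)^h\le2^{6\nu}e^\Lambda.
\]

\noindent\emph{Condition (ii).}
Let $\calC\cup(\calS\setminus\calE(\calA))\subseteq\calS'\subseteq\calS$. We claim that the $k$ families $\calS_W\cap\calS'$ are nonempty and pairwise incomparable. Given hubs $W\ne Y$, let $Z$ be the neighbor of $W$ on the path to $Y$ in $T$. The witness for $(W,Z)$ contains $W$, and by (F1) it does not contain $Y$. This proves the claim for $k\ge2$. For $k=1$, the proposal $B_W$ exists and lies in $\calS'$.

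Every $\calS'_i$ is contained in one of these $k$ families. The natural hubs of $\calS'$ are therefore exactly the sets
\[
\widehat W=\{i\in N\mid\calS'_i=\calS_W\cap\calS'\}\supseteq W.
\]
Moreover, $\widehat W\subseteq P(W)$. Indeed, if $i\in\widehat W$, then $\calS_i\ne\emptyset$, and $\calS_i\subseteq\calS_Z$ implies $\calS_W\cap\calS'\subseteq\calS_Z\cap\calS'$, which forces $Z=W$. In particular, $|\widehat W|\le1/\eps$ whenever $W$ has a leader.

By Lemma~\ref{lem:delete}, Algorithm~\ref{alg:sweep} returns $\pi_\calS$ when it is run on $\calS'$ with the original frame. Replace each hub $W$ by $\widehat W$, keeping the tree and the leaders. A member of $\calS'$ contains $W$ if and only if it contains $\widehat W$, so the run does not change. The new frame is one of those that define $\calL(\calS')$. Thus $\pi_\calS\in\calL(\calS')$.

\smallskip\noindent\emph{The error bound.}
We have $(\eps/4)^h\sum_{a\le h}\binom ma\le(1+\eps/4)^m\le e^{\eps m/4}$. Lemma~\ref{lem:gen} now gives
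\[
\Pr[\err(\pi_\calS)\ge\eps]\le2^{6\nu}\cdot2^{8\nu}e^\Lambda\cdot2^{6\nu}e^\Lambda\cdot e^{-\eps m/4}\le e^{14\nu+2\Lambda-\eps m/4}\le\delta.\qedhere
\]
\end{proof}

\begin{remark}[Ordinal Preferences]
Both algorithms only compare utilities of one and the same player. It is therefore enough that each player ranks her singleton and the sampled coalitions containing her.
\end{remark}

\subsection{The Cost of Not Knowing the Network}\label{sec:lower}
It remains to show that the term $\Lambda$ is necessary. The idea is to hide the center of a star. We arrange the coalitions that omit one player of the star in a cycle, so that each is blocked by the next. The coalition that omits the center is disconnected, which breaks the cycle, and a stable partition must use the coalition just before the break. To the learner, every coalition that has not yet been sampled looks like the break.

\begin{theorem}\label{thm:unknownlower}
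If $G$ is a forest with an edge, $\eps\le\frac1{16}$ and $\delta\le\frac18$, then $m(\calH_{[G]},\eps,\delta)\ge\Lambda_\eps(G)/(192\,\eps)$.
\end{theorem}
\begin{proof}
\emph{Choosing the stars.}
Root the components of $G$, and let $r=\lfloor1/(8\eps)\rfloor\ge2$. For each player $i$ with $c_i\ge2$ children, put $d_i=\min\{c_i,r\}$, and let $V_i$ consist of $i$ and $d_i$ of her children. Since $\deg(i)\le c_i+1\le c_i^5$ and $1/\eps<8(r+1)\le r^5$, such a player contributes at most $5\ln d_i$ to $\Lambda$. Every other player who contributes has degree two and one child, and by Lemma~\ref{lem:forest}(a) these contribute at most $2\nu$ in total.

The sets $V_i$ whose centers have depths of the same parity are disjoint. Taking the better parity, we obtain disjoint sets $V_i$, $i\in I$, such that $w=\sum_{i\in I}\ln d_i$ satisfies $\Lambda\le2\nu+10w$. Theorem~\ref{thm:knownlower} shows that $\nu/(16\eps)$ samples are necessary, so it suffices to show that $w/(16\eps)$ samples are necessary as well. Assume that $w>0$ and $m\le w/(16\eps)$.

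\smallskip\noindent\emph{The random instance.}
For each $i\in I$, choose $z_i\in V_i$ uniformly and independently, and swap the labels $i$ and $z_i$ in $G$. In the resulting forest $G'$, the set $V_i$ induces a star with center $z_i$. Identify $V_i$ with $\mathbb Z_{d_i+1}$ in a way that does not depend on $z_i$, and put $C_{i,x}=V_i\setminus\{x\}$. For $x\ne z_i$ and $y\in C_{i,x}$, let
\[
v_y(C_{i,x})=(x-y)\bmod(d_i+1)\ \in\{1,\dots,d_i\}.
\]
All other non-singleton coalitions are worth $-1$ to their members. This game belongs to $\calH_{G'}\subseteq\calH_{[G]}$. Let $p_i=8\eps\ln(d_i)/w$, so that $\sum_ip_i=8\eps\le\frac12$. The distribution $\calD$ puts mass $p_i$ on each $C_{i,x}$ with $x\neq z_i$. These masses sum to at most $8\eps r\le1$, and the rest is placed on a fixed singleton.

\smallskip\noindent\emph{Stability requires finding the center.}
Let $F_i$ be the event that $C_{i,z_i-1}\notin\pi$. We claim that in this event some $C_{i,x}$ with $x\ne z_i$ blocks $\pi$. Since $|V_i|\ge3$, the partition contains at most one of the sets $C_{i,x}$. If it contains none with $x\ne z_i$, then all players in $V_i$ have utility at most $0$, and each $C_{i,x}$ with $x\ne z_i$ blocks. Otherwise it contains some $C_{i,x}$ with $x\notin\{z_i,z_i-1\}$. Then $C_{i,x+1}$ blocks: the utility of player $x$ rises from at most $0$ to $1$, and that of every $y\in V_i\setminus\{x,x+1\}$ rises by $1$. Hence $\err(\pi)\ge\sum_ip_i\mathbf 1[F_i]$.

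\smallskip\noindent\emph{The center stays hidden.}
The reported utilities do not depend on the centers. A sample has the same likelihood under all choices of centers for which no $C_{i,z_i}$ occurs in it, and likelihood zero under the others. Given the sample, $z_i$ is therefore uniform among the $x$ for which $C_{i,x}$ was not drawn. Let $R+1$ be the number of these $x$. Since $\pi$ contains at most one $C_{i,x}$, we get $\Pr[F_i]\ge\frac12\Pr[R\ge1]$.

For any fixed centers, $R$ counts the unsampled coalitions among $d_i$ coalitions of mass $p_i\le\frac12$. Its mean is $\mu=d_i(1-p_i)^m\ge d_ie^{-2p_im}\ge1$. Since $(1-2p_i)^m\le(1-p_i)^{2m}$, we also have $\E R^2\le\mu+\mu^2$. The Cauchy--Schwarz inequality gives $\Pr[R\ge1]\ge\mu^2/\E R^2\ge\frac12$. Thus $\Pr[F_i]\ge\frac14$ for every $i\in I$. By \eqref{eq:avg}, the algorithm fails with probability at least $\frac17>\delta$ for some choice of the centers.
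\end{proof}

Since $\calH_G\subseteq\calH_{[G]}$, and since $\nu$ and $\Lambda$ are invariant under isomorphism, Theorems~\ref{thm:known}, \ref{thm:knownlower}, \ref{thm:unknown} and~\ref{thm:unknownlower} together prove Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:all}
For $n\ge2$, $\eps\le\frac1{16}$ and $\delta\le\frac18$, we have $m(\calH^*,\eps,\delta)=\Theta((n+\ln\frac1\delta)/\eps)$.
\end{corollary}
\begin{proof}
Every forest has $\nu\le n/2$ and $\Lambda\le\sum_{i:\deg(i)\ge2}(\deg(i)-1)\le n$, so Theorem~\ref{thm:unknown} gives the upper bound. For the lower bound, apply Theorem~\ref{thm:knownlower} to a path.
\end{proof}

\begin{remark}[A Direct Argument for the Worst Case]\label{rem:occam}
The upper bound in Corollary~\ref{cor:all} also follows from Occam's razor \citep{BEHW}. A partition into parts connected in the true forest is determined by the edges inside its parts, so there are at most $2^{n-1}$ such partitions. One with error at least $\eps$ is blocked by no sample with probability at most $e^{-\eps m}$. Hence $m\ge(n\ln2+\ln\frac1\delta)/\eps$ samples suffice for any algorithm whose output has connected parts and is blocked by no sample. This count is $2^{n-1}$ for every tree, so it cannot distinguish a star from a path.
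\end{remark}

\section{Weakly Blocking Coalitions}\label{sec:weak}
A coalition $S$ \emph{weakly blocks} $\pi$ if $v_i(S)\ge v_i(\pi(i))$ for all $i\in S$, with strict inequality for at least one. The \emph{strict core} consists of the partitions that no coalition weakly blocks. \citet{ISZ} conjectured that games on trees remain PAC stabilizable when the error is the probability of weak blocking. The strict core may be empty on trees \citep{IE}, but this does not refute the conjecture, because an algorithm need only succeed when a partition with small error exists. We show that the conjecture fails even when the strict core is nonempty. The proof uses a pair of indistinguishable games, as do the impossibility results of \citet{SZ}, \citet{ISZ} and \citet{FFKV}.

\begin{theorem}\label{thm:weak}
Let $G$ be a known forest. Consider the games in $\calH_G$ with a nonempty strict core, and measure error by weak blocking.
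\begin{enumerate}
\item[(a)] If some component of $G$ has at least four players, then no number of samples suffices for $\eps\le\frac12$ and $\delta<\frac12$.
\item[(b)] Otherwise, a polynomial-time algorithm succeeds with $m\ge(n\ln2+\ln\frac1\delta)/\eps$ samples.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Take a path $a,b,c$ in that component and a fourth player $u$ adjacent to it. Let $C_1=\{a,b,c\}$ and $C_2=\{a,b,c,u\}$. For $j\in\{1,2\}$, define a game $\Gamma_j$ in which $C_j$ is worth $2$ to its members, the pairs $\{a,b\}$ and $\{b,c\}$ are worth $1$, and all other non-singleton coalitions are worth $-1$. The partition consisting of $C_j$ and singletons is in the strict core of $\Gamma_j$. Let $\calD$ be uniform on the two pairs.

Consider $\Gamma_j$ and a partition $\pi$ with $C_j\notin\pi$. If $\{a,b\}\in\pi$, then $c$ has utility at most $0$, and $\{b,c\}$ weakly blocks. Otherwise $a$ has utility at most $0$ and $b$ has utility at most $1$, so $\{a,b\}$ weakly blocks. An error below $\frac12$ therefore requires $C_j\in\pi$. The two games produce identically distributed samples, and no partition contains both $C_1$ and $C_2$. So every algorithm fails on one of them with probability at least $\frac12$.

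(b) Treat each component $K$ separately, and call a connected subset of $K$ \emph{known} if it is a singleton or was sampled. Search for a partition of $K$ into known coalitions that no known coalition weakly blocks, and use it if there is one. The search succeeds if at most one non-singleton is known: form that coalition if no member gives it negative utility, and use singletons otherwise.

If the search fails, then $K$ is a path on three players, and at most one of its three connected non-singleton subsets is unknown. A strict core partition $\pi^*$ gives no player negative utility. Its parts are thus connected, and it restricts to a partition of $K$. Since the search failed, this restriction uses an unknown coalition. The algorithm forms the unique unknown coalition and leaves any remaining player alone, which reproduces $\pi^*$ on $K$.

The resulting partition has connected parts and gives no player negative utility, so no disconnected coalition weakly blocks it. By construction, no connected sample does either. The count in Remark~\ref{rem:occam} applies unchanged to weak blocking and completes the proof.
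\end{proof}

\section{Conclusions and Future Work}
The amount of data needed to stabilize a hedonic game on a forest is governed by two simple quantities. The matching number measures the cost of not knowing the preferences, and the truncated sum of logarithmic degrees measures the additional cost of not knowing the network. One efficient algorithm attains the optimal order on all unknown forests at once.

We have not optimized the constants, and it would be interesting to find the exact leading terms. Our algorithms also rely on all viable coalitions being connected in one forest. A natural next question is which guarantees survive when a small fraction of the sampled coalitions violates this assumption.

\begin{thebibliography}{99}
\small

\bibitem[Balcan et~al.(2015)]{BPZ}
Balcan, M.-F.; Procaccia, A.~D.; and Zick, Y. 2015. Learning cooperative games. In \emph{Proc.\ IJCAI}. arXiv:1505.00039.

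\bibitem[Blair and Peyton(1993)]{BP}
Blair, J.~R.~S., and Peyton, B. 1993. An introduction to chordal graphs and clique trees. In \emph{Graph Theory and Sparse Matrix Computation}, 1--29. Springer.

\bibitem[Blumer et~al.(1987)]{BEHW}
Blumer, A.; Ehrenfeucht, A.; Haussler, D.; and Warmuth, M.~K. 1987. Occam's razor. \emph{Information Processing Letters} 24(6):377--380.

\bibitem[Bousquet et~al.(2020)]{BHMZ}
Bousquet, O.; Hanneke, S.; Moran, S.; and Zhivotovskiy, N. 2020. Proper learning, Helly number, and an optimal SVM bound. In \emph{Proc.\ COLT}. arXiv:2005.11818.

\bibitem[Clarkson and Shor(1989)]{CS}
Clarkson, K.~L., and Shor, P.~W. 1989. Applications of random sampling in computational geometry, II. \emph{Discrete \& Computational Geometry} 4:387--421.

\bibitem[Conitzer et~al.(2004)]{CDS}
Conitzer, V.; Derryberry, J.; and Sandholm, T. 2004. Combinatorial auctions with structured item graphs. In \emph{Proc.\ AAAI}.

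\bibitem[Daniely and Shalev-Shwartz(2014)]{DS}
Daniely, A., and Shalev-Shwartz, S. 2014. Optimal learners for multiclass problems. In \emph{Proc.\ COLT}.

\bibitem[Demange(2004)]{Demange}
Demange, G. 2004. On group stability in hierarchies and networks. \emph{Journal of Political Economy} 112(4):754--778.

\bibitem[Ehrenfeucht et~al.(1989)]{EHKV}
Ehrenfeucht, A.; Haussler, D.; Kearns, M.; and Valiant, L. 1989. A general lower bound on the number of examples needed for learning. \emph{Information and Computation} 82(3):247--261.

\bibitem[Fioravanti et~al.(2023)]{FFKV}
Fioravanti, S.; Flammini, M.; Kodric, B.; and Varricchio, G. 2023. PAC learning and stabilizing hedonic games: Towards a unifying approach. In \emph{Proc.\ AAAI}. arXiv:2301.13756.

\bibitem[Igarashi and Elkind(2016)]{IE}
Igarashi, A., and Elkind, E. 2016. Hedonic games with graph-restricted communication. In \emph{Proc.\ AAMAS}.

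\bibitem[Igarashi et~al.(2019)]{ISZ}
Igarashi, A.; Sliwinski, J.; and Zick, Y. 2019. Forming probably stable communities with limited interactions. In \emph{Proc.\ AAAI}. arXiv:1811.04616.

\bibitem[Jha and Zick(2020)]{JZ}
Jha, T., and Zick, Y. 2020. A learning framework for distribution-based game-theoretic solution concepts. In \emph{Proc.\ EC}. arXiv:1903.08322.

\bibitem[Littlestone and Warmuth(1986)]{LW}
Littlestone, N., and Warmuth, M.~K. 1986. Relating data compression and learnability. Manuscript, University of California, Santa Cruz.

\bibitem[Pass-Lanneau et~al.(2018)]{PIM}
Pass-Lanneau, A.; Igarashi, A.; and Meunier, F. 2018. Perfect graphs with polynomially computable kernels. arXiv:1801.02253.

\bibitem[Sliwinski and Zick(2017)]{SZ}
Sliwinski, J., and Zick, Y. 2017. Learning hedonic games. In \emph{Proc.\ IJCAI}, 2730--2736.

\bibitem[Wien\"obst et~al.(2021)]{WBL}
Wien\"obst, M.; Bannach, M.; and Li\'skiewicz, M. 2021. Polynomial-time algorithms for counting and sampling Markov equivalent DAGs. In \emph{Proc.\ AAAI}. arXiv:2012.09679.

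\end{thebibliography}
\end{document}
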